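# The anelastic limit on a slab for ill-prepared data: Strichartz estimates, rates, and the sharp $\varepsilon^{2/3}$ threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the low Mach, low Froude number limit of a compressible fluid with transported potential temperature in an infinite slab. We prove global Strichartz estimates for the stratified acoustic operator, answering a question of Feireisl, Klein, Novotný and Zatorska. We deduce the inviscid anelastic limit for ill-prepared data and all $\gamma>1$, with a rate. We then allow a mean stratification of size $\delta\gg\varepsilon^2$, where $\varepsilon$ is the Mach number, so that advection, internal waves and sound have three separate time scales. For data containing internal waves, the anelastic approximation is valid in the energy norm if and only if $\delta=o(\varepsilon^{2/3})$. Finally, at fixed viscosity we lower the condition $\gamma>3$ to $\gamma>3/2$.

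## 1. Introduction

Let $\Omega=\mathbb R^2\times(0,1)$, $x=(y,z)$, and $p(Z)=Z^\gamma$. We consider

$$
\begin{gathered}
\partial_t\rho+\operatorname{div}(\rho u)=0,\qquad \partial_t(\rho\Theta)+\operatorname{div}(\rho\Theta u)=0,\\
\partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)+\varepsilon^{-2}\big(\nabla p(\rho\Theta)+\rho e_3\big)=\nu\operatorname{div}\mathbb S(\nabla u),
\end{gathered}\tag{NS}
$$

with complete slip on $\partial\Omega$. Here $\mathbb S(\nabla u)=\mu(\nabla u+\nabla^tu-\frac23\operatorname{div}u\,\mathbb I)+\mu'\operatorname{div}u\,\mathbb I$, with $\mu>0$ and $\mu'\ge0$. Gravity has been normalized to $1$.

Fix a hydrostatic density $\tilde\rho(z)>0$ on $[0,1]$, with $\partial_zp(\tilde\rho)=-\tilde\rho$. The anelastic system of Ogura and Phillips [15] is

$$
\begin{gathered}
\operatorname{div}(\tilde\rho v)=0,\qquad \partial_t\mathcal T+v\cdot\nabla\mathcal T=0,\\
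\tilde\rho(\partial_tv+v\cdot\nabla v+\nabla\Pi)=\nu\operatorname{div}\mathbb S(\nabla v)+\tilde\rho\,\mathcal Te_3 .
\end{gathered}\tag{An}
$$

The variable $\mathcal T$ represents $(\Theta-1)/\varepsilon^2$. For $\nu=0$ the boundary condition in both systems is impermeability.

### Best previous results

Feireisl, Klein, Novotný and Zatorska [6] treat $\Theta=1+O(\varepsilon^2)$ and prove two theorems.

- For well-prepared data on the periodic slab and $\gamma>3/2$, the squared distance to a smooth inviscid solution of (An) is $O(\varepsilon+\nu)$ plus the initial error.
- For ill-prepared data on $\Omega$, fixed $\nu>0$ and $\gamma>3$, a subsequence converges to a weak solution of (An).

They note in [6, §6] that a relative energy proof for ill-prepared data would need Strichartz estimates on the slab, whose validity "is not known and maybe even not true in general".

The ill-prepared inviscid limit is known in $\mathbb R^3$ for backgrounds that tend to a constant at infinity [5, 4]. Donatelli and Feireisl [4] include $\Theta$, assume $\gamma>3/2$ and $\nu=\varepsilon^\alpha$ with $0<\alpha<4/3$, and give no rate. For constant $\Theta$ see [14, 7, 3], and Ou and Wang [16], who obtain a rate for local strong solutions at fixed viscosity in bounded domains. Well-prepared data for the complete Euler system are treated in [2].

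For stronger stratification, Klein, Achatz, Bresch, Knio and Smolarkiewicz [10] predicted, from a scale analysis and a comparison of linear modes, that soundproof models remain valid for stratifications weaker than $\varepsilon^{2/3}$. Bresch, Klein and Liu [1] proved a nonlinear three-scale comparison for a modified model on $\mathbb T^3$ whose fast operator has constant coefficients. They identify variable coefficients and physical boundaries as the remaining obstacles.

### What is new

- **Theorem A** proves the Strichartz estimate asked for in [6], even for merely measurable profiles.
- **Theorem B** gives the inviscid limit on the slab for ill-prepared data and all $\gamma>1$, with a rate and with no relation between $\nu$ and $\varepsilon$. For well-prepared data it improves $\varepsilon+\nu$ to $\varepsilon^2+\nu^{3/2}$.
- **Theorem C** treats the three-scale problem for the unmodified equations, with variable coefficients and rigid boundaries. It shows that $\varepsilon^{2/3}$ is the exact threshold for (An).
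- **Theorem D** extends the fixed-viscosity theorem of [6] to $\gamma>3/2$.

As in [6], the results concern any given family of weak solutions. We do not address their existence; see [12] and [6, §6]. We also do not treat ill-prepared data on the periodic slab.

The method of relative energy with a wave corrector follows [13, 5]. We use available potential energy as in [8] and the vertical mode problem of [10]. The layerwise Euler limit in Theorem C is known for the constant-coefficient Boussinesq system in $\mathbb R^3$ [18, 17].

## 2. Setting and results

Put

$$
Z=\rho\Theta,\qquad H(Z)=\frac{Z^\gamma}{\gamma-1},\qquad H(Z|r)=H(Z)-H'(r)(Z-r)-H(r),
$$

and $c=p'(\tilde\rho)=\tilde\rho H''(\tilde\rho)$. We consider two regimes.

**Regime I** is that of [6]: $\bar\Theta=1$, $\bar Z=\tilde\rho$, $n_0=1$ and $\delta=\varepsilon^2$.

**Regime II.** Fix $\vartheta\in C^\infty[0,1]$ with $\vartheta'>0$. Let $\delta=\delta_\varepsilon\to0$ with $N:=\sqrt\delta/\varepsilon\to\infty$. Put

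$$
\bar\Theta=1+\delta\vartheta,\qquad n_0=N\sqrt{\vartheta'},
$$

and define $\bar Z$ by $\bar\Theta\,\partial_zH'(\bar Z)=-1$, $\bar Z(0)=\tilde\rho(0)$. Then $\bar Z$ is smooth in $(z,\delta)$ and equals $\tilde\rho$ at $\delta=0$.

In both regimes define the buoyancy variable $b$ and the buoyancy force $f$ by

$$
\Theta=\bar\Theta+\varepsilon^2n_0b,\qquad f=\varepsilon^{-2}(\Theta/\bar\Theta-1).
$$

The initial data are ill-prepared:

$$
(u,b,Z)|_{t=0}=(u_{0,\varepsilon},\,b_{0,\varepsilon},\,\bar Z+\varepsilon s_{0,\varepsilon}),\qquad
\|u_{0,\varepsilon}\|_{L^2}+\|(b_{0,\varepsilon},s_{0,\varepsilon})\|_{L^2\cap L^\infty}\le D .
$$

Throughout, $\varepsilon$ and $\delta$ are small. Constants may depend on $T$, $D$ and the fixed coefficients, but not on $\varepsilon$ or $\delta$, and not on $\nu$ except in §7. We write

$$
\mathcal C=C([0,T];H^3)\cap C^1([0,T];H^2),\qquad W_\varepsilon=\sqrt{\rho/\tilde\rho}\;(u,b).
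$$

Let $\mathbb P$ be the orthogonal projection in $L^2(\tilde\rho\,dx)$ onto $\{\operatorname{div}(\tilde\rho U)=0,\ U_3|_{\partial\Omega}=0\}$. Its kernel is the closure of the gradients. We set $\mathbb P(U,B)=(\mathbb PU,B)$.

### Weak solutions

A *weak solution of (NS)* on $(0,T)$ has the following properties, as in [6].

1. $\rho\ge0$ and $0<\Theta\in L^\infty$. Moreover $\sqrt\rho\,(u,b)\in L^\infty_tL^2_x$ and $H(Z|\bar Z)\in L^\infty_tL^1_x$. If $\nu>0$, then $u\in L^2_tH^1_x$ and $u_3|_{\partial\Omega}=0$.
2. The momentum equation and the equations $\partial_t(\rho G(\Theta))+\operatorname{div}(\rho G(\Theta)u)=0$, $G\in C(\mathbb R)$, hold with their initial data against test functions in $C_c^\infty([0,T)\times\overline\Omega)$. Test fields for the momentum are tangent to $\partial\Omega$.
3. For a.e. $\tau$, the energy inequality holds relative to the background:

$$
\Big[\int_\Omega\tfrac12\rho|u|^2+\varepsilon^{-2}H(Z|\bar Z)\Big]_0^\tau+\nu\int_0^\tau\!\!\int_\Omega\mathbb S(\nabla u):\nabla u\le\int_0^\tau\!\!\int_\Omega\rho fu_3.\tag{2.1}
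$$

We set $\Theta=\bar\Theta$ on the vacuum.

In Regime II we also use *weak solutions of (An)*. Write $\mathcal T=N^2\vartheta+n_0b^{\rm an}$ and absorb $N^2\vartheta e_3$ into the pressure. We require $\mathcal T\in L^\infty$, $\mathbb Pv=v$, and properties 1–3 with $(\rho,u,b,f,G(\Theta))$ replaced by $(\tilde\rho,v,b^{\rm an},n_0b^{\rm an},G(\mathcal T))$. The terms containing $Z$ are omitted, and the momentum equation is tested with all $U=\mathbb PU\in\mathcal C$. For $\nu>0$ these are Leray solutions.

### Waves

Let $\mathcal H$ be the space of $X=(U,B,Q)\in L^2(\Omega;\mathbb R^3\times\mathbb R\times\mathbb R)$, with

$$
\|X\|^2=\int_\Omega\tilde\rho(|U|^2+B^2)+Q^2/H''(\tilde\rho).
$$

The data define $X_{0,\varepsilon}=(u_{0,\varepsilon},b_{0,\varepsilon},H''(\tilde\rho)s_{0,\varepsilon})\in\mathcal H$.

We split $\mathcal H=\mathcal H_s\oplus\mathcal H_g\oplus\mathcal H_a$ orthogonally into slow motions, internal gravity waves and acoustic waves. Here

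$$
\mathcal H_s=\{(V,0,0):V_3=0,\ \operatorname{div}_yV=0\},\qquad \mathcal H_a=\{(U,0,Q):\mathbb PU=0\},
$$

and $\mathcal H_g$ is their orthogonal complement. With the boundary condition $U_3=0$, define

$$
\begin{aligned}
L_aX&=\big(\nabla Q,\ 0,\ H''(\tilde\rho)\operatorname{div}(\tilde\rho U)\big),\\
L_\varepsilon X&=\big(\varepsilon^{-1}\bar\Theta\nabla Q-\bar n_2Be_3,\ \ \bar n_1U_3,\ \ \varepsilon^{-1}H''(\bar Z)\operatorname{div}(\bar ZU)\big).
\end{aligned}
$$

In Regime I, $(\bar n_1,\bar n_2)=(0,1)$. In Regime II, $\bar n_1=\bar n_2=\bar n:=n_0/\sqrt{\bar\Theta}$.

The operator $L_a$ is skew-adjoint on $\mathcal H_a$. Let $\|\cdot\|_{(3)}$ be the graph norm of $L_a^3$. In Regime II, $L_\varepsilon$ is skew-adjoint for the uniformly equivalent norm with weights $\bar Z/\bar\Theta$ and $1/H''(\bar Z)$. Hence $e^{-tL_\varepsilon}$ is uniformly bounded on $\mathcal H$.

### Results

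**Theorem A.** *Let $\tilde\rho$ and $c$ be any measurable functions of $z$, bounded above and below by positive constants. Let $A=-\frac c{\tilde\rho}\operatorname{div}(\tilde\rho\nabla\,\cdot)$ be the Neumann realization in $L^2(\Omega,\frac{\tilde\rho}{c}dx)$. Then*

$$
\|e^{it\sqrt A}g\|_{L^4(\mathbb R;L^\infty(\Omega))}\le C\|(1+A)g\|_{L^2}.
$$

The exponent $4$ cannot be lowered in this class, which contains the two-dimensional wave equation (take $c$ constant and $g$ independent of $z$).

**Theorem B.** *In Regime I let $\gamma>1$ and $0\le\nu\le1$, and consider weak solutions of (NS). Let $(v,\mathcal T,\Pi)\in\mathcal C$ solve the inviscid system (An) with data $(v_0,\mathcal T_0)$. For $Y\in\mathcal H_a$ put*

$$
(U_\varepsilon,0,Q_\varepsilon)=e^{-tL_a/\varepsilon}Y,\qquad I_\varepsilon=\|X_{0,\varepsilon}-(v_0,\mathcal T_0,0)-Y\|.
$$

*(i) If $\|Y\|_{(3)}\le M$, then for small $\varepsilon$ and a.e. $t\in(0,T)$,*

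$$
\begin{aligned}
\int_\Omega\rho|u-v-U_\varepsilon|^2+\rho|b-\mathcal T|^2&+\varepsilon^{-2}H\Big(Z\,\Big|\,\tilde\rho+\frac{\varepsilon Q_\varepsilon}{H''(\tilde\rho)}\Big)\\
&\le C\big(I_\varepsilon^2+\varepsilon^2+\nu^{3/2}+\varepsilon^{1/2}\|Y\|_{(3)}^2\big).
\end{aligned}
$$

*Here $C$ also depends on $M$ and $(v,\mathcal T,\Pi)$. With $Y=0$, the estimate also holds on $\mathbb T^2\times(0,1)$.*

*(ii) Let $Y\in\mathcal H_a$ be arbitrary, and suppose $I_\varepsilon\to0$ and $\nu\to0$. Then $W_\varepsilon-(v+U_\varepsilon,\mathcal T)\to0$ in $L^\infty(0,T;L^2(\Omega))$, and $W_\varepsilon\to(v,\mathcal T)$ in $L^2_{\rm loc}([0,T]\times\overline\Omega)$.*

In Regime II the slow motion solves the layerwise Euler equations

$$
\partial_tV+V\cdot\nabla_yV+\nabla_yP=0,\qquad\operatorname{div}_yV=0,\qquad V_3=0.\tag{2.2}
$$

**Theorem C.** *In Regime II let $\gamma>1$ and $0\le\nu=\nu_\varepsilon\to0$. Assume that*

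$$
X_{0,\varepsilon}\to(V_0,0,0)+Y_g+Y_a\quad\text{in }\mathcal H_s\oplus\mathcal H_g\oplus\mathcal H_a,
$$

*and let $V\in C([0,T];H^4)$ solve (2.2) with datum $V_0$. Consider any weak solutions of (NS), and any weak solutions $(v_\varepsilon,b^{\rm an}_\varepsilon)$ of (An) with data $(\mathbb Pu_{0,\varepsilon},b_{0,\varepsilon})$. Put*

$$
(U_\varepsilon,B_\varepsilon,Q_\varepsilon)=e^{-tL_\varepsilon}(Y_g+Y_a),\qquad
\mathrm{err}_\varepsilon=\|\mathbb PW_\varepsilon-(v_\varepsilon,b_\varepsilon^{\rm an})\|_{L^\infty(0,T;L^2(\tilde\rho dx))}.
$$

*(i) $W_\varepsilon-(V+U_\varepsilon,B_\varepsilon)\to0$ in $L^\infty(0,T;L^2(\Omega))$, and $W_\varepsilon\to(V,0)$ in $L^2_{\rm loc}([0,T]\times\overline\Omega)$.*

*(ii) If $\delta=o(\varepsilon^{2/3})$, or if $Y_g=0$, then $\mathrm{err}_\varepsilon\to0$.*

*(iii) If $Y_g\ne0$ and $\liminf\delta/\varepsilon^{2/3}>0$, then $\liminf\mathrm{err}_\varepsilon>0$.*

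The waves $Y_g,Y_a$ are arbitrary $L^2$ fields. If $V_0\in\bigcap_lH^l$, then $T$ is arbitrary too: each layer is a global two-dimensional Euler flow, and the $z$-derivatives of $V$ solve linearized Euler equations (compare [17]).

**Theorem D.** *In Regime I let $\gamma>3/2$, fix $\nu>0$, and consider weak solutions of (NS). If $\gamma<2$, assume as usual that $Z$ solves its continuity equation in the renormalized sense; for $\gamma\ge2$ this is automatic [11]. Suppose $(u_{0,\varepsilon},b_{0,\varepsilon})\rightharpoonup(u_0,\mathcal T_0)$ in $L^2$. Then, along a subsequence:*

- *$\rho-\tilde\rho\to0$ in $L^\infty(0,T;L^2+L^{\min(\gamma,2)})$;*
- *$u\to v$ weakly in $L^2(0,T;H^1)$ and strongly in $L^2_{\rm loc}([0,T]\times\overline\Omega)$;*
- *$b\to\mathcal T$ weakly-$*$ in $L^\infty$.*

*The limit solves (An) with data $(\mathbb Pu_0,\mathcal T_0)$ in the sense of [6], that is, against smooth compactly supported test functions, with $\mathbb P\varphi=\varphi$ for test fields $\varphi$.*

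## 3. Linear waves

We take the Fourier transform in $y$ and write $k=|\xi|$.

### 3.1 A dispersive lemma

The following lemma uses only the first derivative of the phase and no $\xi$-derivative of the amplitude. For this reason we shall need no estimate of spectral gaps.

**Lemma 1.** *Let $I\subset[\kappa,2\kappa]$ be an interval. Let $\omega:I\to\mathbb R$ be monotone and Lipschitz, with $0<d\le|\omega'|\le C_0d$ a.e. For $g$ supported in $\{|\xi|\in I\}$ put*

$$
\mathsf Sg(t,y)=\int e^{i(y\cdot\xi-t\omega(k))}g(\xi)\,d\xi .
$$

*Then, with constants depending only on $C_0$,*

$$
\|\mathsf Sg\|_{L^4_tL^\infty_y}\lesssim\kappa^{3/4}d^{-1/4}\|g\|_2.\tag{3.1}
$$

*If $g$ also depends on $z\in(0,1)$, then for every $\lambda\ge1$,*

$$
\|\mathsf Sg\|_{L^4(\mathbb R;L^\infty(\Omega))}\lesssim\kappa^{3/4}d^{-1/4}\big(\lambda^{1/2}\|g\|_2+\lambda^{-1/2}\|\partial_zg\|_2\big).\tag{3.2}
$$

*Proof.* On the annulus use the measure $d\mathfrak m=|\omega'(k)|k^{-1}d\xi$. Its kernel is

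$$
\mathcal K(t,y)=\int e^{i(y\cdot\xi-t\omega)}d\mathfrak m=2\pi\int_Ie^{-it\omega(k)}J_0(k|y|)\,|\omega'(k)|\,dk .
$$

The Bessel function satisfies $|J_0(s)|+|J_0'(s)|\lesssim(1+s)^{-1/2}$. A direct estimate and one integration by parts give, respectively,

$$
|\mathcal K|\lesssim\kappa d\,(1+\kappa|y|)^{-1/2},\qquad |\mathcal K|\lesssim|t|^{-1}(1+\kappa|y|)^{1/2}.
$$

Their geometric mean is $|\mathcal K|\lesssim(\kappa d/|t|)^{1/2}$. By the Hardy–Littlewood–Sobolev inequality, convolution with $\mathcal K$ maps $L^{4/3}_tL^1_y$ to $L^4_tL^\infty_y$ with norm $\lesssim(\kappa d)^{1/2}$.

By the $TT^*$ argument, $h\mapsto\int e^{i(y\cdot\xi-t\omega)}h\,d\mathfrak m$ maps $L^2(d\mathfrak m)$ to $L^4_tL^\infty_y$ with norm $\lesssim(\kappa d)^{1/4}$. Take $h=kg/|\omega'|$, whose norm is $\lesssim(\kappa/d)^{1/2}\|g\|_2$. This proves (3.1).

For (3.2), use $\sup_z|F|^2\lesssim\int_0^1(\lambda|F|^2+\lambda^{-1}|\partial_zF|^2)\,dz$, Minkowski's inequality, and (3.1) for each $z$. ∎

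### 3.2 Acoustic modes and proof of Theorem A

Let $\sigma_j(k)^2$, $j\ge0$, be the eigenvalues of the form $\int_0^1\tilde\rho(|\psi'|^2+k^2|\psi|^2)$, with domain $H^1(0,1)$, in $L^2(\frac{\tilde\rho}cdz)$. Let $\psi_j(k,z)$ be the real normalized eigenfunctions, with $\psi_j(k,0)>0$. The min–max principle gives $\sigma_j\asymp j+k$ and, for $k'>k$,

$$
(\inf c)(k'^2-k^2)\le\sigma_j(k')^2-\sigma_j(k)^2\le(\sup c)(k'^2-k^2).
$$

Thus $\sigma_j'\asymp\kappa/(j+\kappa)$ on $[\kappa,2\kappa]$, uniformly in $j$ and $\kappa$. Also $\|\partial_z\psi_j\|_2\lesssim\sigma_j$.

Decompose $g=\sum g_{j,\kappa}$ orthogonally according to the mode $j$ and the shell $\kappa\le k<2\kappa$, $\kappa\in2^{\mathbb Z}$. Apply (3.2) with $\lambda=1+j+\kappa$:

$$
\|e^{it\sqrt A}g\|_{L^4L^\infty}\lesssim\sum_{j,\kappa}\kappa^{1/2}\lambda^{3/4}\|g_{j,\kappa}\|_2
\le\Big(\sum_{j,\kappa}\kappa\lambda^{-5/2}\Big)^{1/2}\Big(\sum_{j,\kappa}\lambda^4\|g_{j,\kappa}\|_2^2\Big)^{1/2}.
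$$

The first sum is $\lesssim\sum_\kappa\kappa(1+\kappa)^{-3/2}<\infty$. The second is $\lesssim\|(1+A)g\|_2^2$. This proves Theorem A. ∎

We return to our smooth $\tilde\rho$ and $c$. The vectors

$$
E^a_{j,\pm}=(\sqrt2\,\sigma_j)^{-1}\big(i\xi\psi_j,\ \psi_j',\ 0,\ \pm i\sigma_j\psi_j\big)
$$

form an orthonormal basis of the fibre of $\mathcal H_a$ over $\xi$, and $L_aE^a_{j,\pm}=\pm i\sigma_jE^a_{j,\pm}$. The eigenvalue equation gives $\|\partial_z^lE^a_{j,\pm}\|_2\lesssim_l(1+\sigma_j)^l$. The same summation, with one more factor $\lambda$, yields

$$
\|e^{-\tau L_a}Y\|_{L^4(\mathbb R_\tau;W^{1,\infty})}\lesssim\|Y\|_{(3)},\qquad Y\in\mathcal H_a.\tag{3.3}
$$

Moreover $\|Y\|_{H^3}\lesssim\|Y\|_{(3)}$. Indeed, $k\lesssim\sigma_j$ controls the horizontal derivatives. Since $\operatorname{curl}U=0$, the derivative $\partial_zY$ is a combination of components of $Y$, $\nabla_yY$ and $L_aY$, and we conclude by induction. In particular $e^{-tL_a/\varepsilon}Y\in\mathcal C$ when $\|Y\|_{(3)}<\infty$.

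### 3.3 Internal modes

For $m\in\mathbb R$ let $\Lambda_j(m)$ and $\phi_j$, $j\ge1$, be the eigenvalues and eigenfunctions of

$$
-(\phi'/\tilde\rho)'+m\phi/\tilde\rho=\Lambda\vartheta'\phi/\tilde\rho,\qquad\phi(0)=\phi(1)=0,\qquad\int_0^1\vartheta'\phi^2/\tilde\rho=1,
$$

with $\phi_j'(0)>0$. The eigenvalues are simple, so $\Lambda_j$ and $\phi_j\in H^1_0$ are real-analytic in $m\in\mathbb R$. We have

$$
\Lambda_j=\int_0^1\frac{\phi_j'^2+m\phi_j^2}{\tilde\rho},\qquad\frac{d\Lambda_j}{dm}=\int_0^1\frac{\phi_j^2}{\tilde\rho}\ge\frac1{\max\vartheta'}.\tag{3.4}
$$

Put $m=k^2$ and $\eta_j(k)=k/\sqrt{\Lambda_j(k^2)}$. By (3.4), $\Lambda_j>m\,d\Lambda_j/dm$, so $\eta_j'(k)>0$.

An element of the fibre of $\mathcal H_g$ is determined by $\tilde\rho U_3\in H^1_0$ and $B\in L^2$. The $\phi_j$ form an orthogonal basis of both spaces, for the relevant inner products. Hence

$$
E^g_{j,\pm}=\frac{\eta_j}{\sqrt2\,\tilde\rho}\Big(\frac{i\xi\phi_j'}{k^2},\ \phi_j,\ \pm\frac{\sqrt{\vartheta'}\phi_j}{i\eta_j},\ 0\Big)
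$$

is an orthonormal basis of that fibre. By substitution, $e^{i(y\cdot\xi\mp tN\eta_j)}E^g_{j,\pm}$ solves the linear anelastic system

$$
\partial_tU+\nabla\Pi=n_0Be_3,\qquad\partial_tB+n_0U_3=0,\qquad\operatorname{div}(\tilde\rho U)=0,\tag{3.5}
$$

with $\Pi$ proportional to $\phi_j'/\tilde\rho$.

For $Y\in\mathcal H_g\oplus\mathcal H_a$, let $\alpha^g_{j,\pm}(\xi)$ and $\alpha^a_{j,\pm}(\xi)$ be its coefficients in these bases. Let $Y^J$ be its truncation to $j\le J$ and $1/J\le k\le J$. Then $Y^J\to Y$ in $\mathcal H$.

**Lemma 2.** *In Regime II fix $Y$ and $J$. For $j\le J$, $k\in[1/J,J]$ and small $\delta$, there are smooth functions $\sigma_j(k,\delta)$ and $\eta_j(k,\delta)$, equal to $\sigma_j(k)$ and $\eta_j(k)$ at $\delta=0$, and there is a solution $Y^J_\varepsilon\in\mathcal C$ of $(\partial_t+L_\varepsilon)Y^J_\varepsilon=0$, with the following properties.*

*(a) Uniformly in $t$, with an error $O_J(\sqrt\delta)$ in $L^2$,*

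$$
\widehat{Y^J_\varepsilon}=\mathbf 1_{[1/J,J]}(k)\sum_{j\le J,\pm}\Big(\alpha^a_{j,\pm}e^{\mp it\sigma_j(k,\delta)/\varepsilon}E^a_{j,\pm}+\alpha^g_{j,\pm}e^{\mp itN\eta_j(k,\delta)}E^g_{j,\pm}\Big)+O_J(\sqrt\delta).
$$

*(b) $\sup_t\|Y^J_\varepsilon\|_{H^3}\le C_J$ and $\|Y^J_\varepsilon\|_{L^4(\mathbb R;W^{1,\infty})}\le C_JN^{-1/4}$.*

*(c) The function $k\mapsto\partial_\delta\eta_j(k,0)$ has only isolated zeros.*

*Proof.* For real $\omega\neq0$ put $a=\varepsilon^2\omega^2$ and $\ell=N^2/\omega^2$, so that $a\ell=\delta$. By substitution,

$$
e^{i(y\cdot\xi-\omega t)}\Big(i\xi\bar\Theta\psi,\ \frac\phi{\bar Z},\ \frac{\bar n\phi}{i\omega\bar Z},\ i\varepsilon\omega\psi\Big)\tag{3.6}
$$

solves the linear system and its boundary condition provided $\phi(0)=\phi(1)=0$ and

$$
\psi'=A_1\phi,\quad\phi'=A_2\psi,\qquad A_1=\frac{1-\ell\vartheta'/\bar\Theta}{\bar Z\bar\Theta},\quad A_2=\bar Z\bar\Theta k^2-\frac a{H''(\bar Z)}.
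$$

Solve this system with $\phi(0)=0$ and $\psi(0)=1$. If a dot denotes a variation of the parameters, then $(\psi\dot\phi-\phi\dot\psi)'=\dot A_2\psi^2-\dot A_1\phi^2$. Thus, whenever $\phi(1)=0$,

$$
\psi(1)\dot\phi(1)=\int_0^1\dot A_2\psi^2-\dot A_1\phi^2.\tag{3.7}
$$

*Acoustic branch.* Set $\ell=\delta/a$. At $\delta=0$ and $a=\sigma_j(k)^2$, the solution is a multiple of $(\psi,\phi)=(\psi_j,\tilde\rho\psi_j')$, so $\phi(1)=0$. By (3.7), $\psi(1)\partial_a\phi(1)=-\int\psi^2/H''(\tilde\rho)\ne0$.

*Internal branch.* Set $a=\delta/\ell$. At $\delta=0$ and $\ell=\eta_j(k)^{-2}$, the solution is a multiple of $(\psi,\phi)=(\phi_j'/(\tilde\rho k^2),\phi_j)$. By (3.7), $\psi(1)\partial_\ell\phi(1)=\int\vartheta'\phi^2/\tilde\rho\ne0$.

The implicit function theorem gives smooth, locally unique roots $a=\sigma_j(k,\delta)^2$ and $\ell=\eta_j(k,\delta)^{-2}$ of $\phi(1)=0$, for $k\in[1/J,J]$ and small $\delta$.

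On the first branch $\bar n/\omega=O(\sqrt\delta)$, and on the second $\varepsilon\omega=O(\sqrt\delta)$. After multiplication by a real factor depending on $j$ and $k$, the profiles in (3.6) therefore equal $E^a_{j,\pm}+O_J(\sqrt\delta)$ and $E^g_{j,\pm}+O_J(\sqrt\delta)$ in every $C^l[0,1]$.

Superpose these modes with the coefficients of $Y^J$. The result is real, because conjugation acts on (3.6) by $(\xi,\omega)\mapsto(-\xi,-\omega)$. It satisfies (a) and the $H^3$ bound. The $k$-derivatives of the frequencies are $\asymp_J\varepsilon^{-1}$ and $\asymp_JN$, and $\varepsilon^{-1}\ge N$. So Lemma 1 gives (b).

For (c), let $q=\partial_\delta\log(\bar Z\bar\Theta)|_{\delta=0}$. Differentiate along the internal branch at $\delta=0$, where $\ell=\Lambda_j/m$:

$$
\dot A_2=\tilde\rho m\Big(q-\frac1{\Lambda_jc}\Big),\qquad-\tilde\rho\dot A_1=\dot\ell\vartheta'+q-\ell(\vartheta+q)\vartheta'.
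$$

The left side of (3.7) vanishes along the branch. Hence

$$
m\dot\ell=\frac1{\Lambda_j}\int_0^1\frac{\phi_j'^2}{\tilde\rho c}-\int_0^1\frac{q\phi_j'^2+\big(mq-\Lambda_j(\vartheta+q)\vartheta'\big)\phi_j^2}{\tilde\rho}.\tag{3.8}
$$

By (3.4), $\Lambda_j$ has a unique real zero $m_j$, and $m_j<0$. The right side of (3.8) is real-analytic on $(m_j,\infty)$. As $m\downarrow m_j$, its first term tends to $+\infty$ and its second stays bounded. It is therefore not identically zero, and its zeros are isolated. ∎

## 4. A stability estimate

Let $\iota=0$ in Regime I and $\iota=1$ in Regime II. Terms multiplied by $\iota$ are absent in Regime I.

### 4.1 A symmetrizing buoyancy variable

First, $|\Theta-1|\le C_1\delta$. To see this, choose $C_1$ so that the bound holds for $\bar\Theta$ and for the data. Use $G(\Theta)=(|\Theta-1|-C_1\delta)_+^2\le(\Theta-\bar\Theta)^2$ with test functions tending to $1$. In particular $\rho\asymp Z$.

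Next, for every $C^1$ function $F(z,\Theta)$,

$$
\partial_t(\rho F)+\operatorname{div}(\rho Fu)=\rho u_3\partial_zF.\tag{4.1}
$$

For products $h(z)G(\Theta)$ this follows from the definition of a weak solution. The general case follows by polynomial approximation.

In Regime I set $\beta=b$, $n_1=0$ and $n_2=1$.

In Regime II extend $\vartheta$ to a smooth increasing diffeomorphism of $\mathbb R$, and write $\Theta=1+\delta\vartheta(\zeta)$. Then $\zeta$ stays in a fixed compact interval. The available potential energy is

$$
\Phi(z,\zeta)=N^2\int_z^\zeta\frac{\vartheta(\zeta)-\vartheta(s)}{1+\delta\vartheta(s)}\,ds=\tfrac12N^2(\zeta-z)^2\,\Gamma(z,\zeta,\delta).
$$

By Taylor's formula, $\Gamma$ is smooth and positive, and $\Gamma(z,z,\delta)=\vartheta'/\bar\Theta$. Define

$$
\beta=N(\zeta-z)\sqrt\Gamma,\qquad n_1=n_2=-\partial_z\beta\quad(\zeta\text{ fixed}).
$$

Since $f=-\partial_z\Phi$ in Regime II, we have in both regimes

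$$
f=n_2\beta,\qquad|n_1-n_2|\le1,\qquad|n_i-\bar n_i|\lesssim\iota|\beta|,\qquad|\Theta-\bar\Theta|\lesssim\varepsilon|\beta|.\tag{4.2}
$$

Moreover, (4.1) applies to $\beta$ and $\beta^2$, with $\partial_z\beta=-n_1$.

In Regime II, $b=N(\vartheta(\zeta)-\vartheta(z))/\sqrt{\vartheta'(z)}$. Hence $|b|\asymp|\beta|$ and $|b-\beta|\lesssim(\delta+\min\{1,|\beta|/N\})|\beta|$. For any real $B$, distinguish $|\beta|\ge2|B|$ from $|\beta|<2|B|$, and likewise for $b$. This gives

$$
|b-\beta|\lesssim\min\{|\beta-B|,|b-B|\}+\delta|B|+B^2/N.\tag{4.3}
$$

### 4.2 The estimate

Let $X=(U,B,Q)\in\mathcal C$ satisfy $U_3|_{\partial\Omega}=0$ and $\varepsilon|Q|\le\frac12H'(\bar Z)$. Define $r$ by $H'(r)=H'(\bar Z)+\varepsilon Q$, and set

$$
\mathcal E=\int_\Omega\tfrac12\rho|u-U|^2+\tfrac12\rho|\beta-B|^2+\varepsilon^{-2}H(Z|r).
$$

The residual of $X$ is measured by

$$
\begin{aligned}
\mathcal N(X,X')&=\big(U\cdot\nabla U',\ U\cdot\nabla B',\ U\cdot\nabla Q'+(\gamma-1)Q\operatorname{div}U'\big),\\
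R&=(R_U,R_B,R_Q)=\partial_tX+L_\varepsilon X+\mathcal N(X,X),\\
\mathcal R&=|R|+|B|\big(|\nabla Q|+\iota|B|+\iota|U_3|\big).
\end{aligned}
$$

**Proposition 3.** *For $\gamma>1$ and $0\le\nu\le1$, with $C$ independent of $X$,*

$$
\operatorname*{ess\,sup}_{(0,T)}\mathcal E\le Ce^{C\int_0^T(\|X\|_{W^{1,\infty}}+\varepsilon\|\mathcal R\|_\infty)dt}\Big(\mathcal E(0)+(\nu^{3/2}+\varepsilon^2)\|U\|^2_{L^\infty H^2}+\|\mathcal R\|_{L^1L^2}^2\Big).\tag{4.4}
$$

*Proof.* Differential relations in time are understood in integrated form. The quantities $\rho u$, $\rho\beta$, $Z-\bar Z$ and $p(Z)-p(\bar Z)$ lie in $L^\infty_t(L^1+L^2)$. The test functions below are therefore admissible by cut-off and smoothing.

*Step 1: the relative energy inequality.* Put $\bar\pi=H'(\bar Z)$ and $\mathsf D=\partial_t+u\cdot\nabla$. After subtracting hydrostatic balance, the momentum equation reads

$$
\begin{aligned}
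\frac d{dt}\int\rho u\cdot U={}&\int\rho u\cdot\mathsf DU-\nu\mathbb S(\nabla u):\nabla U+\rho fU_3\\
&+\varepsilon^{-2}\int(p(Z)-p(\bar Z))\operatorname{div}U+(Z-\bar Z)U\cdot\nabla\bar\pi.
\end{aligned}\tag{4.5}
$$

The continuity equation and (4.1) give

$$
\frac d{dt}\int\tfrac12\rho|U|^2=\int\rho U\cdot\mathsf DU,\qquad\frac d{dt}\int\tfrac12\rho(\beta-B)^2=\int\rho(B-\beta)(\mathsf DB+n_1u_3).
$$

We have $H(Z|r)-H(Z|\bar Z)=p(r)-p(\bar Z)-\varepsilon QZ$ and $dp(r)=r\,dH'(r)$. Testing the equation for $Z$ with $Q$ therefore gives

$$
\frac d{dt}\int H(Z|r)-H(Z|\bar Z)=-\varepsilon\int(Z-r)\partial_tQ+Zu\cdot\nabla Q.
$$

Combine these identities with (2.1). Then use

$$
0=\int\operatorname{div}\big((p(r)-p(\bar Z))U\big)=\int(p(r)-p(\bar Z))\operatorname{div}U+(r-\bar Z)U\cdot\nabla\bar\pi+\varepsilon rU\cdot\nabla Q
$$

and the algebraic identities

$$
\begin{aligned}
p(Z)-p(r)&=(\gamma-1)\big[H(Z|r)+(\bar\pi+\varepsilon Q)(Z-r)\big],\\
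H''(\bar Z)\operatorname{div}(\bar ZU)&=U\cdot\nabla\bar\pi+(\gamma-1)\bar\pi\operatorname{div}U.
\end{aligned}
$$

With $w=u-U$ and $\theta=\beta-B$, the result is

$$
\begin{aligned}
\frac{d\mathcal E}{dt}+\nu\int\mathbb S(\nabla u):\nabla w\le{}&-\int\rho\Big[w\cdot(\mathsf DU-fe_3+\varepsilon^{-1}\Theta\nabla Q)+\theta(\mathsf DB+n_1u_3)\Big]\\
&-\frac{\gamma-1}{\varepsilon^2}\int H(Z|r)\operatorname{div}U-\frac1\varepsilon\int(Z-r)R_Q.
\end{aligned}
$$

*Step 2: the right side.* Since $f=n_2\beta$, the square bracket equals

$$
\begin{aligned}
&w\cdot R_U+\theta R_B+w\cdot(w\cdot\nabla U)+\theta\,w\cdot\nabla B+(n_1-n_2)w_3\theta\\
&\qquad+\varepsilon^{-1}(\Theta-\bar\Theta)\,w\cdot\nabla Q-(n_2-\bar n_2)Bw_3+(n_1-\bar n_1)U_3\theta .
\end{aligned}
$$

The terms of size $N$ cancel in $n_1-n_2$. By (4.2) and $|\beta|\le|\theta|+|B|$, the absolute value of the bracket is at most

$$
C(1+\|X\|_{W^{1,\infty}})(|w|^2+\theta^2)+C\mathcal R(|w|+|\theta|).
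$$

The function $r$ stays in a fixed compact subset of $(0,\infty)$. For a fixed large $Z_*$, we therefore have

$$
H(Z|r)\asymp|Z-r|^2\quad(Z\le Z_*),\qquad H(Z|r)\asymp Z^\gamma\quad(Z>Z_*).\tag{4.6}
$$

It follows that

$$
\int\rho\mathcal R^2\lesssim\|\mathcal R\|_2^2+\varepsilon^2\mathcal E\|\mathcal R\|_\infty^2,\qquad
\frac1\varepsilon\int|Z-r|\mathcal R\lesssim\sqrt{\mathcal E}\|\mathcal R\|_2+\varepsilon\mathcal E\|\mathcal R\|_\infty.
$$

Consequently

$$
\frac{d\mathcal E}{dt}+\nu\int\mathbb S(\nabla u):\nabla w\le C\big(1+\|X\|_{W^{1,\infty}}+\varepsilon\|\mathcal R\|_\infty\big)\mathcal E+C\|\mathcal R\|_2\sqrt{\mathcal E}.\tag{4.7}
$$

*Step 3: viscosity.* Because $w_3=0$ on the flat boundary,

$$
\int\mathbb S(\nabla w):\nabla w=\mu\|\nabla w\|_2^2+(\tfrac\mu3+\mu')\|\operatorname{div}w\|_2^2.
$$

Taking $X=0$ in (4.7) gives, for every $\nu\ge0$,

$$
\operatorname*{ess\,sup}_t\int\big(\rho|u|^2+\rho\beta^2+\varepsilon^{-2}H(Z|\bar Z)\big)+\nu\|\nabla u\|^2_{L^2L^2}\le C.\tag{4.8}
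$$

In particular $|\{Z<\bar Z/2\}|\lesssim\varepsilon^2$. Let $\nu>0$. On this set use Hölder's inequality and $H^1\subset L^6$. For small $\varepsilon$ we obtain

$$
\|w\|_2\lesssim\sqrt{\mathcal E}+\varepsilon^{2/3}\|\nabla w\|_2.\tag{4.9}
$$

Now integrate by parts and use the trace inequality, as in the incompressible theory [9]:

$$
\begin{aligned}
\nu\Big|\int\mathbb S(\nabla U):\nabla w\Big|&\le C\nu\|U\|_{H^2}\big(\|w\|_2+\|w\|_2^{1/2}\|\nabla w\|_2^{1/2}\big)\\
&\le C\nu\|U\|_{H^2}\big(\mathcal E^{1/2}+\mathcal E^{1/4}\|\nabla w\|_2^{1/2}+\varepsilon^{1/3}\|\nabla w\|_2\big)\\
&\le\mu\nu\|\nabla w\|_2^2+\mathcal E+C\|U\|_{H^2}^2(\nu^{3/2}+\nu\varepsilon^{2/3}).
\end{aligned}
$$

Note that $\nu\varepsilon^{2/3}\le\nu^{3/2}+\varepsilon^2$. Insert this bound in (4.7), and bound $\sqrt{\mathcal E}$ in the last term by its essential supremum. Gronwall's lemma and Young's inequality give (4.4). ∎

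**Passing between $\mathcal E$ and $L^2$ norms.** Suppose $\sup_t\|X\|_{L^2\cap L^\infty}\le M$. Then

$$
\begin{aligned}
\mathcal E(0)^{1/2}&\le C\|X(0)-X_{0,\varepsilon}\|+C_M(\varepsilon+\delta+\iota/N),\\
\|W_\varepsilon-(U,B)\|_2&\le C\mathcal E^{1/2}+C_M(\varepsilon+\delta+\iota/N).
\end{aligned}\tag{4.10}
$$

The first bound follows from (4.3), (4.6) and $r=\bar Z+\varepsilon Q/H''(\bar Z)+O(\varepsilon^2Q^2)$. The second follows from (4.3), (4.8) and $|\sqrt\rho-\sqrt{\tilde\rho}|\lesssim H(Z|\bar Z)^{1/2}+\delta$.

**The anelastic case.** For a weak solution of (An) in Regime II, define $\zeta$ by $\mathcal T=N^2\vartheta(\zeta)$, and define $\beta$ using $\Gamma(z,\zeta,0)$. Take $(U,B)\in\mathcal C$ with $\mathbb PU=U$, and set

$$
R=\big(\partial_tU+U\cdot\nabla U+\nabla\Pi-n_0Be_3,\ \ \partial_tB+U\cdot\nabla B+n_0U_3\big).
$$

Here $\Pi\in L^1_tH^1_x$ is arbitrary, since $\int\tilde\rho(v-U)\cdot\nabla\Pi=0$. The proof above applies with $\rho=\tilde\rho$, $\bar n=n_0$, and all terms containing $Z$, $r$ or $Q$ deleted. Thus (4.4) and (4.10) hold with $\varepsilon=\delta=0$, with the anelastic data, and with $(v,b^{\rm an})$ in place of $W_\varepsilon$.

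## 5. Proof of Theorem B

*(i)* Take $X=X_s+Y_\varepsilon$, where $X_s=(v,\mathcal T,\varepsilon\Pi)$ and $Y_\varepsilon=e^{-tL_a/\varepsilon}Y$. The field $Y_\varepsilon$ has no buoyancy component, so $(\partial_t+L_\varepsilon)Y_\varepsilon=0$. By (An),

$$
\begin{aligned}
R={}&\varepsilon\big(0,\,0,\,\partial_t\Pi+v\cdot\nabla\Pi+(\gamma-1)\Pi\operatorname{div}v\big)\\
&+\mathcal N(X_s,Y_\varepsilon)+\mathcal N(Y_\varepsilon,X_s)+\mathcal N(Y_\varepsilon,Y_\varepsilon).
\end{aligned}
$$

Also $\mathcal R=|R|+|\mathcal T||\varepsilon\nabla\Pi+\nabla Q_\varepsilon|$. Both $X_s$ and $Y_\varepsilon$ are bounded in $H^3$. Hence

$$
\|\mathcal R\|_\infty\le C_M,\qquad\|\mathcal R\|_2\le C_M\big(\varepsilon+\|Y_\varepsilon\|_{W^{1,\infty}}\big).
$$

Rescaling time in (3.3) gives

$$
\|Y_\varepsilon\|_{L^4(0,T;W^{1,\infty})}\lesssim\varepsilon^{1/4}\|Y\|_{(3)}.\tag{5.1}
$$

Now (4.4) and (4.10) give the claimed bound for $\mathcal E$.

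It remains to replace $r$ by $r_1=\tilde\rho+\varepsilon Q_\varepsilon/H''(\tilde\rho)$. We have $\|r-r_1\|_2\le C_M\varepsilon^2$, and (4.6) gives $H(Z|r_1)\lesssim H(Z|r)+|r-r_1|^2$. This proves the estimate. When $Y=0$, only §4 is used, and §4 holds unchanged on $\mathbb T^2\times(0,1)$.

*(ii)* Use the same construction with $Y^J$ in place of $Y$. By (5.1), the exponent in (4.4) is at most $C+C_J\varepsilon^{1/4}$, with $C$ independent of $J$. So (4.4), (4.10) and the unitarity of $e^{-\tau L_a}$ give

$$
\limsup_{\varepsilon\to0}\|W_\varepsilon-(v+U_\varepsilon,\mathcal T)\|_{L^\infty L^2}\le C\|Y-Y^J\|.
$$

For compact $K\subset\overline\Omega$, (5.1) also gives $\|U_\varepsilon\|_{L^2((0,T)\times K)}\le C\|Y-Y^J\|+C_{J,K}\varepsilon^{1/4}$. Let $\varepsilon\to0$ and then $J\to\infty$. ∎

## 6. Proof of Theorem C

We compare each system with its own explicit approximate solution. No uniform Sobolev bounds for either system are needed.

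*Step 1: the compressible system.* The pressure in (2.2) is $P=(-\Delta_y)^{-1}\operatorname{div}_y\operatorname{div}_y(V\otimes V)$. Hence $V,P\in C([0,T];H^4)\cap C^1([0,T];H^3)$. Define

$$
X_s=\Big(V,\ \ \frac{\bar\Theta}{\bar n}\,\partial_z\frac P{\bar\Theta},\ \ \frac{\varepsilon P}{\bar\Theta}\Big).
$$

Its last two components are $O(1/N)$ in $\mathcal C$, since $\varepsilon\le1/N$. The only nonzero part of $L_\varepsilon X_s$ is its horizontal velocity component, which equals $\nabla_yP$. Therefore

$$
\partial_tX_s+L_\varepsilon X_s+\mathcal N(X_s,X_s)=O(1/N)\quad\text{in }L^2\cap L^\infty .
$$

Let $Y=Y_g+Y_a$ and $X=X_s+Y^J_\varepsilon$, with $Y_\varepsilon^J$ from Lemma 2. For this $X$,

$$
|B|+|U_3|+|\nabla Q|\lesssim N^{-1}+\|Y_\varepsilon^J\|_{W^{1,\infty}}.
$$

The interaction terms in $R$ are estimated as in §5. Lemma 2(b) then gives

$$
\|\mathcal R\|_\infty\le C_J,\qquad\|\mathcal R\|_{L^1L^2}\le C_JN^{-1/4},\qquad\int_0^T\|X\|_{W^{1,\infty}}\le C+C_JN^{-1/4},
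$$

where $C$ depends on $V$ but not on $J$. Write $[X]=(U,B)$. By (4.4), (4.10) and Lemma 2(a) at $t=0$,

$$
\limsup_{\varepsilon\to0}\|W_\varepsilon-(V,0)-[Y^J_\varepsilon]\|_{L^\infty L^2}\le C\|Y-Y^J\|.\tag{6.1}
$$

The uniform boundedness of $e^{-tL_\varepsilon}$ gives $\|e^{-tL_\varepsilon}Y-Y^J_\varepsilon(t)\|\le C\|Y-Y^J\|+C_J\sqrt\delta$. Also $Y^J_\varepsilon\to0$ in $L^2_{\rm loc}$ by Lemma 2(b). Letting $J\to\infty$ proves (i).

*Step 2: the anelastic system.* Let $Y^{J,\rm an}_\varepsilon$ be the solution of (3.5) with datum $Y_g^J$. Its coefficients are the truncated $\alpha^g_{j,\pm}$ multiplied by $e^{\mp itN\eta_j(k)}$. By Lemma 1 it satisfies the bounds of Lemma 2(b).

Apply the anelastic form of Proposition 3 to

$$
(U,B)=(V,\ \partial_zP/n_0)+[Y^{J,\rm an}_\varepsilon],
$$

taking for $\Pi$ the sum of $P$ and the pressure in (3.5). The residual satisfies the bounds of Step 1. The anelastic data converge in $L^2$ to $(V_0,0)+[Y_g]$. Hence

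$$
\limsup_{\varepsilon\to0}\|(v_\varepsilon,b_\varepsilon^{\rm an})-(V,0)-[Y^{J,\rm an}_\varepsilon]\|_{L^\infty L^2}\le C\|Y-Y^J\|.\tag{6.2}
$$

*Step 3: comparison of phases.* The projection $\mathbb P$ annihilates the acoustic modes $[E^a_{j,\pm}]$ and fixes $(V,0)$ and the internal modes $[E^g_{j,\pm}]$. By (6.1), (6.2), Lemma 2(a) and orthonormality,

$$
\limsup_{\varepsilon\to0}\Big|\mathrm{err}_\varepsilon-\sup_{0\le t\le T}\Delta_{\varepsilon,J}(t)\Big|\le C\|Y-Y^J\|,\tag{6.3}
$$

where

$$
\Delta_{\varepsilon,J}(t)^2=\sum_{j\le J,\pm}\int_{1/J\le k\le J}|\alpha^g_{j,\pm}|^2\,\big|e^{it\varpi_{\varepsilon,j}(k)}-1\big|^2d\xi .
$$

Since $N\delta=(\delta/\varepsilon^{2/3})^{3/2}$, the frequency mismatch is

$$
\varpi_{\varepsilon,j}(k)=N\big(\eta_j(k,\delta)-\eta_j(k)\big)=\Big(\frac\delta{\varepsilon^{2/3}}\Big)^{3/2}\big(\partial_\delta\eta_j(k,0)+O_J(\delta)\big).
$$

Under either hypothesis of (ii), $\sup_t\Delta_{\varepsilon,J}\to0$ for each $J$. So (6.3) proves (ii).

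For (iii), fix $J_0$ with $Y_g^{J_0}\ne0$. By Lemma 2(c), $\liminf_{\varepsilon\to0}|\varpi_{\varepsilon,j}(k)|>0$ for a.e. $k$. The time average

$$
\frac1T\int_0^T|e^{it\varpi}-1|^2dt=2\Big(1-\frac{\sin T\varpi}{T\varpi}\Big)
$$

is bounded away from zero when $|\varpi|$ is. Fatou's lemma therefore gives

$$
d_0:=\liminf_{\varepsilon\to0}\ \sup_t\Delta_{\varepsilon,J_0}>0.
$$

For $J\ge J_0$ and small $\varepsilon$ we have $\Delta_{\varepsilon,J}\ge\Delta_{\varepsilon,J_0}$. By (6.3), $\liminf\mathrm{err}_\varepsilon\ge d_0-C\|Y-Y^J\|$. Let $J\to\infty$. ∎

## 7. Proof of Theorem D

Put $s=(Z-\tilde\rho)/\varepsilon$ and $\mathfrak e=\varepsilon^{-2}H(Z|\tilde\rho)$. Let $\mathbf 1_\varepsilon$ be the indicator of $\{|Z/\tilde\rho-1|\le\frac12\}$. Outside this set, $1+Z^\gamma\lesssim\varepsilon^2\mathfrak e$. From §4.1, (4.8) and (4.9) we obtain:

- $b$ is bounded in $L^\infty$, $u$ in $L^2H^1$, and $\mathfrak e$ in $L^\infty L^1$;
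- $\mathbf 1_\varepsilon(\rho u,\rho b,s)$ is bounded in $L^\infty L^2$;
- $(1-\mathbf 1_\varepsilon)(\rho u,\rho b,s)=O(\varepsilon)$ in $L^\infty L^1$.

Since $\rho-\tilde\rho=\varepsilon s-\varepsilon^2\rho b$, the stated convergence of $\rho$ follows. Pass to a subsequence with $u\rightharpoonup v$ and $b\overset*\rightharpoonup\mathcal T$. The continuity equation gives $\operatorname{div}(\tilde\rho v)=0$. Below, $K$ denotes an arbitrary compact subset of $\overline\Omega$.

*Step 1: decay of the acoustic part.* Let $Y=(U_0,0,Q_0)\in\mathcal H_a$ have bounded coefficients and satisfy $Y=Y^J$ for some $J$. Such $Y$ are dense. Write $Y(\tau)=e^{-\tau L_a}Y$. Then

$$
\Big\|\int_\Omega F\cdot(Y,\nabla Y)(\tau)\,dx\Big\|_{L^4(\mathbb R_\tau)}\le C_Y\|F\|_{L^1+L^2}.\tag{7.1}
$$

For $F\in L^1$ this follows from (3.3). For $F\in L^2$, Plancherel's theorem writes the integral as a finite sum of terms $\int e^{\mp i\tau\sigma_j}g\,d\xi$ with $\|g\|_2\le C_Y\|F\|_2$. We apply (3.1) at $y=0$.

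For fixed $t$, use $(U,0,Q)(t')=Y((t'-t)/\varepsilon)$ in (4.5) and in the equation for $Z$. The singular terms cancel, leaving

$$
\begin{aligned}
\Big[\int\rho u\cdot U+sQ\Big]_{t'=0}^{t'=t}=\int_0^t\!\!\int&(\rho u\otimes u-\nu\mathbb S(\nabla u)):\nabla U+(\gamma-1)\mathfrak e\operatorname{div}U\\
&+\rho bU_3+\varepsilon\rho b\,u\cdot\nabla Q .
\end{aligned}
$$

The coefficients of $U$, $\nabla U$ and $\nabla Q$ on the right are bounded in $L^1(0,T;L^1+L^2)$, and the initial values of $(\rho u,s)$ are bounded in $L^2$. By (7.1) and Minkowski's inequality, $\int\rho u\cdot U_0+sQ_0$ is $O(\varepsilon^{1/4})$ in $L^4(0,T)$. By density,

$$
\int\mathbf 1_\varepsilon\rho u\cdot U_0\to0,\qquad\int\mathbf 1_\varepsilon sQ_0\to0\qquad\text{in }L^2(0,T),\tag{7.2}
$$

for all $U_0,Q_0\in L^2$ with $\mathbb PU_0=0$.

*Step 2: compactness of the velocity.* Since $\mathbf 1_\varepsilon\rho-\tilde\rho\to0$ in $L^\infty L^3$, we have $\mathbf 1_\varepsilon\rho u-\tilde\rho u\to0$ in $L^2L^2$.

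If $U_0=\mathbb PU_0\in H^3$, then (4.5) shows that $\int\rho u\cdot U_0$ is bounded in $H^1(0,T)$. Such fields are dense in the range of $\mathbb P$, because $\mathbb P$ preserves $H^3$. Together with (7.2), this gives

$$
\int\tilde\rho(u-v)\cdot U_0\to0\quad\text{in }L^2(0,T)\quad\text{for every }U_0\in L^2 .
$$

The $L^2H^1$ bound and Rellich's theorem now yield $u\to v$ in $L^2((0,T)\times K)$. Since $\rho\to\tilde\rho$ in $L^\infty L^{3/2}(K)$, we also get

$$
\rho u\to\tilde\rho v\ \text{ in }L^2L^{6/5}(K),\qquad\rho u\otimes u\to\tilde\rho v\otimes v\ \text{ in }L^1L^1(K).\tag{7.3}
$$

*Step 3: $\mathfrak e\to0$ in $L^1_{\rm loc}((0,T)\times\Omega)$.* This is the point at which [6] needs $\gamma>3$. We use a pressure test function of Lions' type [11], as in [14, 4], built from a bounded truncation of the whole fluctuation.

Let $G$ be smooth and nondecreasing, with $G(x)=x-1$ for $x\le3/2$ and $G$ constant for $x\ge2$. Put $h=G(Z/\tilde\rho)$. Then $h$ is bounded and $h/\varepsilon$ is bounded in $L^\infty L^2$. Also $h/\varepsilon-\mathbf 1_\varepsilon s/\tilde\rho=O(\varepsilon)$ in $L^\infty L^1$. By (7.2) and density,

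$$
\int(h/\varepsilon)\,Q_0\to0\quad\text{in }L^2(0,T)\quad\text{for every }Q_0\in L^2.\tag{7.4}
$$

Extend the renormalized equation for $Z$ to $z$-dependent functions, as in (4.1). This gives

$$
\partial_th+\operatorname{div}(hu)=g:=h\operatorname{div}u-\frac Z{\tilde\rho}\,G'\Big(\frac Z{\tilde\rho}\Big)\frac{\operatorname{div}(\tilde\rho u)}{\tilde\rho}.
$$

The bounded factors $h$ and $(Z/\tilde\rho)G'(Z/\tilde\rho)$ tend in measure to $0$ and $1$. Hence $g\rightharpoonup0$ in $L^2L^2$.

Fix $\chi\in C_c^\infty((0,T)\times\Omega)$ and put $\Psi=\nabla\Delta^{-1}(\chi h)$, where $\Delta^{-1}$ is taken on $\mathbb R^3$. It has three properties.

1. $\Psi\to0$ in $L^\infty(0,T;W^{1,q}_{\rm loc})$ for every $q<\infty$, by the Calderón–Zygmund inequality. In particular $\Psi\to0$ in $L^\infty((0,T)\times K)$.
2. $\Psi/\varepsilon\to0$ in $L^2((0,T)\times K)$. This follows from (7.4), since $\nabla\Delta^{-1}$ is compact from $L^2(K)$ to $L^2(K)$ and $\chi$ is a uniform limit of sums of products $\chi_1(t)\chi_2(x)$.
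3. $\partial_t\Psi\rightharpoonup0$ in $L^2L^6$. Indeed,
$$
\partial_t\Psi=\nabla\Delta^{-1}\big[-\operatorname{div}(\chi hu)+h(\partial_t\chi+u\cdot\nabla\chi)+\chi g\big].
$$
Here $hu\rightharpoonup0$ in $L^2L^6$, the other terms in the bracket tend weakly to $0$ in $L^2L^2$, and $\nabla\Delta^{-1}$ maps $L^2$ to $L^6$.

Because $\gamma>3/2$, the tensor $\rho u\otimes u$ is bounded in $L^1L^{q_0}(K)$ for some $q_0>1$. Also $\operatorname{div}(\chi\Psi)=\chi^2h+\nabla\chi\cdot\Psi$ is bounded. So $U=\chi\Psi$ is admissible in (4.5), by mollification.

By properties 1 and 3 and by (7.3), all terms of (4.5) without the factor $\varepsilon^{-2}$ tend to zero. Hence

$$
\varepsilon^{-2}\iint\chi^2(p(Z)-p(\tilde\rho))h=-\iint F_\varepsilon\cdot\Psi+o(1),
$$

where

$$
F_\varepsilon=\varepsilon^{-2}\big[(p(Z)-p(\tilde\rho))\nabla\chi-(Z-\tilde\rho)\chi e_3\big].
$$

Now $\varepsilon\mathbf 1_\varepsilon F_\varepsilon$ is bounded in $L^\infty L^2$, and $(1-\mathbf 1_\varepsilon)F_\varepsilon$ is bounded in $L^\infty L^1$. By properties 2 and 1, respectively, both contributions vanish in the limit. Since $(p(Z)-p(\tilde\rho))h\gtrsim H(Z|\tilde\rho)$, the claim follows.

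*Step 4: the limit equations.* Let $\varphi=\mathbb P\varphi\in C_c^\infty([0,T)\times\overline\Omega)$. The second line of (4.5), with $U=\varphi$, reduces to $(\gamma-1)\int\mathfrak e\operatorname{div}\varphi$.

The function $\operatorname{div}\varphi=-(\tilde\rho'/\tilde\rho)\varphi_3$ vanishes on $\partial\Omega$, and $\mathfrak e$ is bounded in $L^\infty L^1$. So Step 3 implies $\iint\mathfrak e\operatorname{div}\varphi\to0$. The other terms in (4.5) converge by (7.3) and weak convergence. In the initial term, $u_0$ may be replaced by $\mathbb Pu_0$.

Finally, $\rho$ and $\rho u$ converge strongly in $L^1_{\rm loc}$, while $b$ converges weakly-$*$ in $L^\infty$. Therefore $\partial_t(\rho b)+\operatorname{div}(\rho bu)=0$ passes to the limit and gives the transport equation for $\mathcal T$ with datum $\mathcal T_0$. ∎
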